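\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\BS}{{\mathbb S}}
\newcommand{\BO}{{\mathbb O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\II}{{\rm II}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
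\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\codim}{codim}

\title[Varieties with non-zero prolongation]{A short proof of the
classification of nonsingular projective varieties with non-zero
prolongation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Hwang classified the nonsingular non-degenerate varieties
$S \subsetneq \BP V$ whose Lie algebra $\aut(\hat S)$ of infinitesimal
linear automorphisms has non-zero prolongation. We give a short proof
of their theorem, in its corrected form. A computation with the second
fundamental form shows that $S$ is the closure of the graph of a
quadratic map. This map can be recovered from one vector bundle on its
image, and we determine the bundle directly. There is no induction on
varieties of minimal rational tangents, and no use of $G$-structures,
conic-connected manifolds or entry loci.
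\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space and let $G \subset {\rm GL}(V)$ be a
group with Lie algebra $\fg$. If an infinitesimal symmetry of a
$G$-structure vanishes to order $k+1$ at a point, its leading term lies
in the prolongation
$\fg^{(k)} = (\Sym^{k+1}V^* \otimes V) \cap (\Sym^k V^* \otimes \fg)$.
Linear Lie algebras with $\fg^{(1)} \neq 0$ are rare. The irreducible
ones were found by Cartan and by Kobayashi and Nagano \cite{KN}.

\begin{theorem}\label{t.KN}
If $\fg$ acts irreducibly on $V$ and $\fg^{(1)} \neq 0$, then $\fg$ is
one of $\mathfrak{gl}(V)$, $\mathfrak{sl}(V)$, $\mathfrak{sp}(V)$,
$\mathfrak{csp}(V)$, or the linear isotropy algebra of a compact
irreducible Hermitian symmetric space of rank at least $2$.
\end{theorem}

The geometry of uniruled manifolds raises the same question for the Lie
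algebra $\aut(\hat S)$ of the cone over a nonsingular variety
$S \subset \BP V$, which need not be reductive. Its study was begun by
Hwang and Mok \cite{HM05}, and the answer is due to Fu and Hwang
\cite{FH12}, \cite{FH18}. Our purpose is to give a simpler proof of it.

\vspace{0.4cm}
{\bf Main Theorem}. If $S \subsetneq \BP V$ is irreducible, nonsingular
and non-degenerate, and $\aut(\hat S)^{(1)} \neq 0$, then up to
projective equivalence $S$ occurs in the following list.
\begin{enumerate}
\item[(A1)] The Veronese variety $v_2(\BP^k)$, $k \geq 2$.
\item[(A2)] The Segre variety $\BP^a \times \BP^b$, $a,b \geq 2$.
\item[(A3)] The linearly normal scroll
$\BP(\sO_{\BP^k}(-1)^m \oplus \sO_{\BP^k}(-2))$, $k \geq 2$, $m \geq 1$.
\item[(B1,2)] The hyperquadric $\Q^n$, $n \geq 1$.
\item[(B3,4)] The Segre variety $\BP^1 \times \BP^m$ or the Pl\"ucker
variety $\Gr(2,m+3)$, $m \geq 2$, the spinor variety
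$\BS_5 \subset \BP^{15}$, or the Cayley plane
$\BO\BP^2 \subset \BP^{26}$.
\item[(B5,6)] A general hyperplane section of $\BP^1 \times \BP^m$,
$m \geq 2$, of $\Gr(2,5)$ or of $\BS_5$.
\item[(B7)] A nonsingular linear section of $\Gr(2,5)$ of codimension
$2$, or a nonsingular linear section of $\BS_5$ of codimension $2$ or
$3$ which contains a linear $\BP^4$.
\item[(C)] A biregular projection of (A1), (A2), (A3) or of
$\Gr(2,m+3)$, $m \geq 3$.
\end{enumerate}
\vspace{0.2cm}

The labels are those of \cite{FH12}, except for (B7). The three
varieties in (B7) are missing from the original statement, which is
false without them. They were added in Theorem 7.13 of \cite{FH18}.
Our proof also shows that they occur, and it tells which projections
occur in (C); see Remark \ref{r.converse}.

Fu and Hwang have given two arguments. The one in \cite{FH12} starts
from \cite{HM05} and the classification of conic-connected manifolds
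\cite{IR}. It is an induction on varieties of minimal rational tangents
(VMRT), using flat $G$-structures, Cartan--Fubini extension and two
non-existence theorems for Fano manifolds. The one in \cite{FH18},
which is the work closest to ours, deduces the theorem from a
classification of special birational transformations of type $(2,1)$.
There $S$ is described by a system of quadrics with base locus $B$ and
image $Y$, and a theorem of Sato shows that $Y$ is a projective space,
a hyperquadric or a Grassmannian of lines. This bounds neither $\dim Y$
nor $\dim S - \dim Y$, and the main task, which is to find $B$, still
remains. It is carried out by means of Russo's theory of manifolds with
quadratic entry loci and his induction on VMRT \cite{Ru}, results of
Alzati and Sierra \cite{AS}, relations between Euler numbers, and a
study of intersections of entry loci.

We do not classify $B$. The fibers of the system of quadrics form a
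subbundle of a trivial bundle on $Y$, and we look at the quotient
bundle $\sQ$, from which $S$ is easily recovered. Each of the three
possibilities for $Y$ is settled by a short argument. On a Grassmannian
the Koszul complex factors the quadrics into linear forms. On a
projective space $\sQ$ is found by restriction to a linear subspace. On
a hyperquadric $\sQ$ is a sum of spinor bundles, and its rank forces
$\dim Y = 8$. The passage from the prolongation to the quadrics is also
done directly, for all $S$ at once, whatever the Picard number and
whether or not $S$ is linearly normal.

No result of \cite{HM05}, \cite{FH12} or \cite{FH18} is assumed. Apart
from textbook material and standard facts about the homogeneous
varieties in the list, we quote three general results: the finiteness
of the Gauss map, Sato's theorem on varieties covered by linear spaces
(Theorem \ref{t.Sato}, needed in \cite{FH18} as well), and the
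cohomological characterization of spinor bundles (Theorem
\ref{t.spinor}, a form of the classification of Clifford modules).

Several ideas are borrowed. The statement of Proposition \ref{p.lambda}
and the resulting $\C^\times$-action come from \cite{HM05} and
\cite{FH12}. The varieties $Z(\sigma)$, their symmetries and their link
with prolongations are taken from \cite{FH18}. So are, for connected
$B$, the projective bundle over $Y$, the formula for $\dim Y$ and the
appeal to Sato's theorem; Sections \ref{s.bundle} and \ref{s.main} give
direct proofs of the first two. The main new arguments are in Section
\ref{s.Q}. When $Y$ is a projective space, the resulting bundles also
appear in Theorem A of \cite{Sar}.

Sections \ref{s.normal}--\ref{s.bundle} are preparatory. In Section
\ref{s.main} we deduce Main Theorem from the description of $\sQ$ in
Theorem \ref{t.Q}, which is proved in Section \ref{s.Q}. Throughout,
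$\BP$ denotes the space of lines in a vector space or bundle.

\section{Prolongation of a projective variety: a normal form}
\label{s.normal}

In this section $S \subsetneq \BP V$ is irreducible, nonsingular and
non-degenerate.

\begin{definition}
Let $\hat S \subset V$ be the cone over $S$ and let
$T_\alpha \subset V$ be its tangent space at
$\alpha \in \hat S \setminus 0$. The Lie algebra $\aut(\hat S)$ of the
stabilizer of $\hat S$ in ${\rm GL}(V)$ consists of the endomorphisms
$g$ with $g(\alpha) \in T_\alpha$ for all such $\alpha$. Thus an element
of $\aut(\hat S)^{(1)}$ is a symmetric bilinear map
$A: V \times V \to V$ such that, writing $vv' = A_v(v') = A(v,v')$,
\begin{equation}\label{e.A}
\alpha V \subset T_\alpha \quad \text{for all }
\alpha \in \hat S \setminus 0.
\end{equation}
\end{definition}

The second fundamental form
$\II_\alpha: T_\alpha \times T_\alpha \to V/T_\alpha$ is the symmetric
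bilinear map with the following property: if $\alpha(s)$ is an arc in
$\hat S$ with $\alpha(0) = \alpha$ and $\zeta(s) \in T_{\alpha(s)}$,
then
\begin{equation}\label{e.II}
\II_\alpha(\alpha'(0), \zeta(0)) = \zeta'(0) \bmod T_\alpha.
\end{equation}
The Gauss map of a nonsingular non-linear projective variety is finite
(\cite{Za}, Chapter I, Section 2). Hence the kernel of $\II_\alpha$ is
$\C\alpha$ for general $\alpha$.

\begin{proposition}\label{p.lambda}
Let $0 \neq A \in \aut(\hat S)^{(1)}$. Then
$\alpha\alpha = \lambda(\alpha)\alpha$ for a regular function $\lambda$
on $\hat S \setminus 0$ which is not identically zero.
\end{proposition}

\begin{proof}
Applying \eqref{e.II} to $\zeta(s) = v\,\alpha(s)$, we get
$\II_\alpha(\xi, v\alpha) = v\xi \bmod T_\alpha$ for $\xi \in T_\alpha$
and $v \in V$. For $v = \alpha$ the right side is zero by \eqref{e.A},
so $\alpha\alpha$ is in the kernel of $\II_\alpha$. Thus
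$\alpha\alpha \in \C\alpha$ for general $\alpha$, and so for all
$\alpha$. This defines $\lambda$.

Suppose that $\lambda = 0$. Differentiating $\alpha\alpha = 0$ gives
$\alpha T_\alpha = 0$, and then $A_\alpha^2 = 0$ by \eqref{e.A}. As
$\hat S$ spans $V$, there are $\alpha, \beta \in \hat S$ with
$\gamma := \alpha\beta \neq 0$. For $s \neq 0$ the map
$g_s = \exp(A_\beta/s) = 1 + A_\beta/s$ preserves $\hat S$ and sends
$s\alpha$ to $\gamma + s\alpha$. Therefore $\gamma \in \hat S$ and
$\alpha \in T_\gamma$. By symmetry, $\beta \in T_\gamma$.

Put $P = \{p \in T_\alpha \mid \beta p \in T_\alpha\}$. For
$\xi \in T_\alpha$ and $p \in P$,
$$\beta\xi + p + s\xi = g_s(s\xi + p - \beta p/s)
\in T_{\gamma + s\alpha}.$$
Since $\hat S$ is nonsingular at $\gamma$, we may let $s$ tend to $0$
and obtain
\begin{equation}\label{e.limit}
\beta\xi + p \in T_\gamma, \qquad
\II_\gamma(\alpha, \beta\xi + p) = \xi \bmod T_\gamma.
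\end{equation}
The image of $\beta T_\alpha + P$ in $V/T_\alpha$ is isomorphic to
$T_\alpha/P$, and $P$ maps to zero. So this space has dimension at
least $\dim T_\alpha$, whence $T_\gamma = \beta T_\alpha + P$. It
follows that $\beta T_\gamma = \beta P \subset T_\alpha$, and that the
values of $\II_\gamma(\alpha,\cdot)$ are represented by vectors of
$T_\alpha$. By symmetry, the values of $\II_\gamma(\beta,\cdot)$ are
represented by vectors of $T_\beta$.

Now write the vector $\beta \in T_\gamma$ as $\beta = \beta\xi + p$. By
\eqref{e.limit}, $\xi$ represents
$\II_\gamma(\alpha,\beta) = \II_\gamma(\beta,\alpha)$, so
$\xi \in T_\beta + T_\gamma$. From $\beta T_\beta = 0$ and
$\beta T_\gamma \subset T_\alpha$ we get $\beta\xi \in T_\alpha$. Hence
$\beta \in T_\alpha$ and $\gamma = \alpha\beta = 0$, a contradiction.
\end{proof}

\begin{definition}\label{d.Z}
A {\em system of quadrics} is a homogeneous quadratic map
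$\sigma: W \to U$ whose values span $U \neq 0$. We write
$\sigma(\cdot,\cdot)$ for the symmetric bilinear map with
$\sigma(w,w) = \sigma(w)$. Let
$Z(\sigma) \subset \BP(\C \oplus W \oplus U)$ be the closure of
$\{[1:w:\sigma(w)] \mid w \in W\}$. It is preserved by the group
$\Gamma_W = W \rtimes \C^\times$, where $c \in \C^\times$ and $v \in W$
act by
\begin{align*}
c \cdot (t,w,u) &= (t,\ cw,\ c^2u), \\
v \cdot (t,w,u) &= (t,\ w + tv,\ u + 2\sigma(v,w) + t\sigma(v)).
\end{align*}
We put $e = (1,0,0)$. The {\em base scheme} $B \subset \BP W$ is the
subscheme defined by $\sigma = 0$. The {\em image} $Y \subset \BP U$ is
the closure of $Y^o = \{[\sigma(w)] \mid \sigma(w) \neq 0\}$.
\end{definition}

\begin{theorem}\label{t.normal}
We have $\aut(\hat S)^{(1)} \neq 0$ if and only if $S$ is projectively
equivalent to $Z(\sigma)$ for a system of quadrics $\sigma$.
\end{theorem}

\begin{proof}
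Let $A$ and $\lambda$ be as in Proposition \ref{p.lambda}. As $\lambda$
is homogeneous of degree $1$, there is $e \in \hat S$ with
$\lambda(e) = 1$. Differentiating
$\alpha\alpha = \lambda(\alpha)\alpha$ at $e$ gives
$2e\xi = \xi + d\lambda(\xi)e$ for $\xi \in T_e$. Together with
\eqref{e.A}, this shows that $A_e$ acts on $\C e$, $T_e/\C e$, $V/T_e$
by the scalars $1, \frac12, 0$. So there is an eigenspace decomposition
$V = \C e \oplus W \oplus U$ with $T_e = \C e \oplus W$, and
$2(1 - A_e) \in \aut(\hat S)$ generates the action
$(t,w,u) \mapsto (t,cw,c^2u)$. In the chart $t = 1$, the germ of $S$ at
$[e]$ is the graph of a holomorphic germ $u = \sigma(w)$. Invariance
gives $\sigma(cw) = c^2\sigma(w)$, so $\sigma$ is a quadratic map.
Since $S$ is irreducible, it is the closure of the graph. Since $S$ is
non-degenerate and $S \neq \BP V$, the values of $\sigma$ span
$U \neq 0$.

Conversely, given $\sigma$, put
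$$(t,w,u)(t',w',u') =
\bigl(tt',\ \tfrac12(tw' + t'w),\ \sigma(w,w')\bigr).$$
For $\alpha = (1,w,\sigma(w))$ and $z = \frac12(w' - t'w)$, the product
of $\alpha$ with $(t',w',u')$ is
$t'\alpha + (0,z,2\sigma(w,z)) \in T_\alpha$. By continuity \eqref{e.A}
holds.
\end{proof}

Call $\sigma$ {\em complete} if its components span
$H^0(\BP W, \sI_B(2))$. A complete system is determined by its base
scheme. Every system can be written as $\sigma = p \circ \tilde\sigma$,
where $\tilde\sigma: W \to \tilde U$ is complete with the same base
scheme and $p: \tilde U \to U$ is a linear surjection.

\begin{lemma}\label{l.complete}
If $Z(\sigma)$ is nonsingular, the projection from $\BP(\Ker p)$ maps
$Z(\tilde\sigma)$ biregularly onto $Z(\sigma)$.
\end{lemma}

\begin{proof}
The components of $(t^2, tw, \sigma(w))$ generate the twisted ideal
sheaf of $B$ in $\BP(\C \oplus W)$, and so do those of
$(t^2, tw, \tilde\sigma(w))$. Thus the two varieties are the images of
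the blow-up of $\BP(\C \oplus W)$ along $B$ under two base point free
linear systems, one contained in the other. So the center of the
projection misses $Z(\tilde\sigma)$, and
$Z(\tilde\sigma) \to Z(\sigma)$ is finite. It is birational and its
target is normal, so it is an isomorphism.
\end{proof}

\section{Examples of systems of quadrics}\label{s.examples}

\subsection{Elementary examples}
These three systems are complete.
\begin{enumerate}
\item[(E1)] Let $W = W_1 \oplus W_2$ with $\dim W_1 = k \geq 1$ and
$\dim W_2 = m \geq 0$, and let
$\sigma(w_1,w_2) = (w_1^2, w_1 \otimes w_2)$. Then $B = \BP W_2$, and
$Z(\sigma)$ is the closure of the set of points $[y^2 : y \otimes w_2]$
with $y \in \C \oplus W_1$. For $k \geq 2$ it is (A1) or (A3). For
$k = 1$ it is a conic or a general hyperplane section of
$\BP^1 \times \BP^{m+1}$, and $Y = \BP U$.
\item[(E2)] Let $W = W_1 \oplus W_2$ with summands of dimensions
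$a, b \geq 1$, and let $\sigma(w_1,w_2) = w_1 \otimes w_2$. Then
$B = \BP W_1 \sqcup \BP W_2$ and $Z(\sigma) = \BP^a \times \BP^b$. If
$a = 1$ or $b = 1$, then $Y = \BP U$.
\item[(E3)] Let $\sigma$ be a non-degenerate quadratic form. Then
$Z(\sigma)$ is the hyperquadric $tu = \sigma(w)$, and $Y = \BP U$ is a
point.
\end{enumerate}

\subsection{Three homogeneous models}
The usual parametrizations of the open cells of $\Gr(2,h+4)$, $\BS_5$
and $\BO\BP^2$ exhibit them as varieties $Z(\sigma)$ (see \cite{Za},
Chapter III). In the table, $F$ is a vector space of dimension
$h + 2 \geq 3$. In the last row $\sigma$ is the
${\rm Spin}(10)$-equivariant quadratic map from a half-spin
representation to the vector representation.

\begin{center}
\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $W$ & $U$ & $\sigma$ & $Z(\sigma)$ & $B$ & $Y$ \\ \hline
(E4) & $F \oplus F$ & $\wedge^2 F$ & $f_1 \wedge f_2$ & $\Gr(2,h+4)$
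 & $\BP^1 \times \BP F$ & $\Gr(2,F)$ \\ \hline
(E5) & $\wedge^2 \C^5$ & $\wedge^4 \C^5$ & $w \wedge w$ & $\BS_5$
 & $\Gr(2,5)$ & $\BP^4$ \\ \hline
(E6) & $\C^{16}$ & $\C^{10}$ & see above & $\BO\BP^2$ & $\BS_5$
 & $\Q^8$ \\ \hline
\end{tabular}
\end{center}

We recall that ${\rm SL}(5)$ has two orbits on $\BP(\wedge^2\C^5)$ and
that ${\rm Spin}(10)$ has two orbits on each projectivized half-spin
representation \cite{Ig}. The closed orbits are $\Gr(2,5)$ and $\BS_5$.
In particular, all nonsingular hyperplane sections of $\Gr(2,5)$ are
projectively equivalent, and likewise for $\BS_5$. A linear subspace of
$\BS_5$ has dimension at most $4$.

\section{Fixed points and a projective bundle}\label{s.bundle}

Let $\sigma$ be a system of quadrics such that $S = Z(\sigma)$ is
nonsingular, and let $n = \dim W = \dim S$. For
$u \in \hat Y \setminus 0$, the fiber at $[u]$ of a bundle on $Y$ is
indicated by the subscript $u$.

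\begin{proposition}\label{p.bundle}
The scheme $B$ and the variety $Y$ are nonsingular. There is a
subbundle $\sK \subset W \otimes \sO_Y$ of rank $\delta = n - \dim Y$
such that
\begin{enumerate}
\item[(i)] $T_u\hat S = \sK_u \oplus T_u\hat Y$ and
$\sigma(\sK_u, W) \subset T_u\hat Y$ for all $[u] \in Y$;
\item[(ii)] $X := \BP\sK \subset Y \times \BP W$ is the closure of the
graph of $[w] \mapsto [\sigma(w)]$, that is, the blow-up of $\BP W$
along $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
The fixed point scheme of a $\C^\times$-action on a nonsingular variety
is nonsingular \cite{Iv}. For $S$ it is the disjoint union of $[e]$ and
the schemes $S \cap \BP W$ and $S \cap \BP U$.

We claim that $S \cap \BP W = B$ as schemes. The equations
$tu = \sigma(w)$ hold on $S$, which gives one inclusion. If a form
$\Phi$ of degree $d$ vanishes on $S$, then $\Phi(t^2,tw,\sigma(w))$ is
identically zero. Its coefficient of $t^d$ shows that $\Phi(0,w,0)$
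lies in the ideal generated by the components of $\sigma$. This gives
the other inclusion.

If $\sigma(w) \neq 0$, the arc $(s^2, sw, \sigma(w))$ in $\hat S$ shows
that
\begin{equation}\label{e.arc}
\sigma(w) \in \hat S \quad \text{and} \quad w \in T_{\sigma(w)}\hat S.
\end{equation}
Let $Y'$ be the component of $S \cap \BP U$ containing $Y$. A point
$[u] \in Y'$ is fixed by $\Gamma_W$, so $T_u\hat S$ is stable under
$\Gamma_W$. It is therefore a sum of weight spaces. It does not contain
$e$, because the orbit of $e$ spans $\C \oplus W \oplus U$. So
$T_u\hat S = \sK_u \oplus T_u\hat Y'$ for a subbundle
$\sK \subset W \otimes \sO_{Y'}$ of rank $n - \dim Y'$. Stability under
$W$ gives $\sigma(\sK_u,W) \subset T_u\hat Y'$.

The variety $\BP\sK$ is irreducible of dimension $n-1$. By
\eqref{e.arc} it contains the graph of $[w] \mapsto [\sigma(w)]$, which
has the same dimension. So it is the closure of this graph, and
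$Y' = Y$.
\end{proof}

Let $\pi: X \to Y$ and $\mu: X \to \BP W$ be the projections. Let $L$
and $H$ be the pull-backs of the hyperplane classes of $Y$ and $\BP W$,
and let $E = \mu^{-1}(B)$. Then
\begin{equation}\label{e.L}
L = 2H - E.
\end{equation}
In particular $H^0(Y,\sO_Y(1)) = H^0(\BP W, \sI_B(2))$, so $\sigma$ is
complete exactly when $Y$ is linearly normal. Our main object is the
quotient bundle
$$\sQ = (W \otimes \sO_Y)/\sK,$$
of rank $\dim Y$. Each $w \in W$ defines a section $s_w$ of $\sQ$.

\begin{lemma}\label{l.fibers}
\begin{enumerate}
\item[(i)] We have $\sigma(\sK_u,\sK_u) \subset \C u$ for all
$[u] \in Y$.
\item[(ii)] If $u = \sigma(w) \neq 0$, then $s_w$ vanishes exactly at
$[u]$, and $\sigma(w,\cdot)$ induces an isomorphism
$\sQ_u \to T_u\hat Y/\C u$.
\item[(iii)] If $[x] \in B$, the zero scheme of $s_x$ is the linear
space $\Pi_x = \BP(\sigma(x,W))$, of dimension $\codim_{[x]}B - 1$.
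\item[(iv)] A line through two points of $B$ lies in $B$ or in some
$\BP\sK_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $\sigma(w) \in \C u$ holds on the graph, hence on $X$,
and (i) follows by polarization. The zero scheme of $s_w$ is the fiber
of $\mu$ over $[w]$. Outside $B$, the map $\pi \circ \mu^{-1}$ is a
submersion with fibers open in the spaces $\BP\sK_u$, and its
differential at $[w]$ is induced by $2\sigma(w,\cdot)$. This proves
(ii). Over $[x] \in B$, the fiber of the blow-up is
$\BP(W/T_x\hat B)$, where $T_x\hat B = \Ker\sigma(x,\cdot)$. As
$\sigma(x+sz) = 2s\sigma(x,z) + s^2\sigma(z)$, the map $\pi$ is given
on it by $\sigma(x,\cdot)$. This proves (iii). Finally, for
$[x],[y] \in B$ we have $\sigma(x+sy) = 2s\sigma(x,y)$. So the line
lies in $B$ if $u = \sigma(x,y)$ is zero, and in $\BP\sK_u$ otherwise.
\end{proof}

\section{Proof of Main Theorem modulo Theorem \ref{t.Q}}\label{s.main}

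We keep the notation of Section \ref{s.bundle}. The elementary examples
are separated from the rest as follows.

\begin{proposition}\label{p.easy}
Let $\sigma$ be complete with $Z(\sigma)$ nonsingular. Then $\sigma$ is
one of {\rm (E1)--(E3)}, or there is an integer $h \geq 1$ such that
\begin{equation}\label{e.star}
\delta \geq 2, \quad B \text{ is connected of codimension } h+1,
\quad \dim Y = 2h.
\end{equation}
In the latter case $\pi(E) = Y$.
\end{proposition}

\begin{proof}
If $\delta = 1$, then $B$ is empty or linear by Lemma
\ref{l.fibers}(iv), and we have (E1).

Let $\delta \geq 2$ and let $\ell$ be a line in a general fiber of
$\pi$. Let $B_i$ be the components of $B$. The divisors
$E_i = \mu^{-1}(B_i)$ are disjoint, and the numbers
$d_i = E_i \cdot \ell \geq 0$ have sum $2$ by \eqref{e.L}. If
$d_i > 0$, then $E_i$ meets every fiber of $\pi$; in particular
$\pi(E) = Y$. If $d_i = 0$, then $E_i$ contains every fiber it meets.
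By disjointness all $d_i$ are positive, so $B$ has at most two
components.

Suppose it has two. They cut disjoint hyperplanes on each $\BP\sK_u$,
so $\BP\sK_u$ is a line meeting each $B_i$ in one point. By Lemma
\ref{l.fibers}(iv), a line through two points of $B_i$ lies in $B$,
hence in $B_i$. So $B_i = \BP W_i$ is linear. The lines $\BP\sK_u$
cover $\BP W$, so $W = W_1 \oplus W_2$ and we have (E2).

Suppose $B$ is connected, of codimension $h+1$. The canonical class
$-nH + hE$ of $X$ has degree $-\delta$ on $\ell$. Thus
$\dim Y = n - \delta = 2h$. If $h = 0$, then $\dim U = 1$ and we have
(E3).
\end{proof}

The next theorem is the core of the classification. Its proof occupies
Section \ref{s.Q}. We write $\sR$ for the universal quotient bundle, of
rank $h$, on $\Gr(2,h+2)$. We write $\sS$ for a globally generated
spinor bundle on $\Q^8$, as in Theorem \ref{t.spinor}.

\begin{theorem}\label{t.Q}
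Let $\sigma$ be complete with $Z(\sigma)$ nonsingular, and assume
\eqref{e.star}. Then the pair $(Y,\sQ)$ is isomorphic to one of
$$(\Gr(2,h+2),\ \sR \oplus \sR), \qquad
(\BP^4,\ \Omega_{\BP^4}(2)), \qquad (\Q^8,\ \sS).$$
\end{theorem}

Objects attached to one of the models (E4)--(E6) will carry the
subscript $0$. Call a subspace $W \subset W_0$ {\em generating} if
$W + \sK_{0,u} = W_0$ for all $[u] \in Y_0$.

\begin{proposition}\label{p.restrict}
In the setting of Theorem \ref{t.Q}, $\sigma$ is isomorphic to the
restriction of a model $\sigma_0$ to a generating subspace.
\end{proposition}

\begin{proof}
Take the model with $Y_0 \cong Y$. It satisfies the hypotheses of
Theorem \ref{t.Q}, and the base varieties listed there are pairwise
non-isomorphic. So we may identify $(Y,\sQ)$ with $(Y_0,\sQ_0)$. Both
varieties are linearly normal and contain lines, so this identifies $U$
with $U_0$.

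By Lemma \ref{l.fibers}, $W$ and $W_0$ inject into $H^0(Y,\sQ)$. In the
three cases this space has dimension $2h+4$, $10$, $16$, so it equals
$W_0$. Thus $W \subset W_0$, and $W$ is generating because it generates
$\sQ$.

Let $[w] \in \BP W \setminus B$. Then $s_w$ vanishes only at
$[\sigma(w)]$. Lemma \ref{l.fibers}, applied to $\sigma_0$, shows that
$\sigma_0(w)$ is a non-zero multiple of $\sigma(w)$. The ratio is a
regular function on $\BP W \setminus B$, and it is constant because
$\codim B \geq 2$.
\end{proof}

\begin{proposition}\label{p.sections}
A model $\sigma_0$ has a generating subspace $W$ of codimension
$c \geq 1$ if and only if $Z(\sigma_0) = \Gr(2,5)$ and $c \leq 2$, or
$Z(\sigma_0) = \BS_5$ and $c \leq 3$. For any such $W$, the space
$\Lambda = \BP(\C \oplus W \oplus U_0)$ meets $Z(\sigma_0)$
transversally. The intersection is $Z(\sigma_0|_W)$, and it contains
$\BP U_0$.
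\end{proposition}

\begin{proof}
Let $D \subset \BP W_0^*$ be the union of the spaces
$\BP\sK_{0,u}^\perp$, which is closed. A subspace $W$ is generating if
and only if $\BP W^\perp$ misses $D$. So one of codimension $c$ exists
if and only if $c \leq \codim D$.

In (E4), $\sK_{0,u} = F_u \oplus F_u$, where $F_u \subset F$ is the
plane $[u]$. Thus $D$ consists of the pairs of linear forms on $F$
which vanish on a common plane. This is everything if $h \geq 2$, and
it is $\BP^1 \times \BP^2 \subset \BP^5$ if $h = 1$. In (E5), $[u]$
corresponds to a hyperplane $\Ker\xi \subset \C^5$, and
$\sK_{0,u} = \wedge^2\Ker\xi$ has annihilator $\xi \wedge (\C^5)^*$.
Thus $D = \Gr(2,5) \subset \BP^9$. In (E6), $D$ is
${\rm Spin}(10)$-invariant and contains a $\BP^7$, so $D = \BP^{15}$.
This proves the first assertion.

In the two cases obtained, $Y_0 = \BP U_0$. The set of points of
$\Lambda \cap Z(\sigma_0)$ where transversality fails is closed and
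$\Gamma_W$-invariant. If it is not empty, it contains a fixed point, by
Borel's theorem. The point $[e]$ is not fixed. Neither is a point
$[x] \in B_0 \cap \BP W$. Indeed, if $\sigma_0(x,W) = 0$, then for
$[u] \in \Pi_x$ we would have
$\sigma_0(x,W_0) = \sigma_0(x,\sK_{0,u}) \subset \C u$, although
$\dim\Pi_x \geq 1$. So the fixed point is some $[u] \in \BP U_0$. But
the affine tangent space of $Z(\sigma_0)$ there is
$\sK_{0,u} \oplus U_0$, which is transversal to
$\C \oplus W \oplus U_0$.

Hence the intersection is nonsingular of dimension $\dim W$. It is
connected, being a linear section of positive dimension. It contains
$Z(\sigma_0|_W)$, so the two are equal.
\end{proof}

\begin{proof}[Proof of Main Theorem]
By Theorem \ref{t.normal} and Lemma \ref{l.complete}, there is a
complete system $\sigma: W \to U$ such that $S$ is the biregular
projection of $Z(\sigma)$ from a subspace of $\BP U$, possibly empty.
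By Propositions \ref{p.easy}, \ref{p.restrict} and \ref{p.sections},
$Z(\sigma)$ is one of the varieties of (E1)--(E6) or one of the linear
sections of Proposition \ref{p.sections}. By Section \ref{s.examples},
these all belong to (A1)--(B7).

If the center is not empty, then $Y$ is projected biregularly from a
point of $\BP U$. So $Y$ is neither $\BP U$ nor a hyperquadric in
$\BP U$. This leaves only (E1) with $k \geq 2$, (E2) with $a,b \geq 2$,
and (E4) with $h \geq 2$. Thus $S$ belongs to (C).
\end{proof}

\begin{remark}\label{r.converse}
(1) By Theorem \ref{t.normal}, the sections in Proposition
\ref{p.sections} do have non-zero prolongation. Those with $c \geq 2$
have Picard number $1$, and their dimensions and degrees are $(4,5)$,
$(8,12)$ and $(7,12)$. No other entry of the list has these invariants,
so (B7) cannot be dropped.

(2) The nonsingular linear sections of $\Gr(2,5)$ of a given
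codimension $c \leq 3$ are projectively equivalent (\cite{IP}, Remark
3.3.2). Applied to the base scheme $B$, this shows that the section of
$\BS_5$ in Proposition \ref{p.sections} depends only on $c$. A general
linear space containing $\BP U_0$ is moved by $\Gamma_{W_0}$ to the
form $\Lambda$, so it is the $\BP^4$-general section of \cite{FH18}.

(3) A projection of $Z(\sigma)$ from a proper subspace of $\BP U$ is
again of the form $Z(\sigma')$. So the members of (C) with non-zero
prolongation are exactly those equivalent to a biregular projection
with center in $\BP U$.
\end{remark}

\section{Proof of Theorem \ref{t.Q}}\label{s.Q}

Assume the hypotheses of Theorem \ref{t.Q}. The blow-up $X$ has Picard
number $2$, so $Y$ has Picard number $1$. Since $\pi(E) = Y$, the
$h$-dimensional linear spaces $\Pi_x$ cover $Y$. As in Section 3 of
\cite{FH18}, we can apply Sato's theorem, in the form completed by
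Novelli and Occhetta.

\begin{theorem}[\cite{Sat}, Main Theorem; \cite{NO}, Corollary 5.3]
\label{t.Sato}
A nonsingular subvariety of $\BP^N$ of dimension $2h \geq 2$ and Picard
number $1$ which is covered by linear spaces of dimension $h$ is
isomorphic to $\BP^{2h}$, $\Q^{2h}$ or $\Gr(2,h+2)$.
\end{theorem}

As $Y$ is linearly normal and contains lines, its embedding is the
standard one. Since $\Gr(2,3) = \BP^2$ and $\Gr(2,4) = \Q^4$, it is
enough to treat $\Gr(2,h+2)$ for $h \geq 2$, $\BP^{2h}$ for $h \geq 1$,
and $\Q^{2h}$ for $h \geq 3$. We begin with two facts common to these
cases. A sheaf is called {\em acyclic} if all its cohomology groups,
including $H^0$, vanish.

\begin{lemma}\label{l.common}
\begin{enumerate}
\item[(i)] A homomorphism between vector bundles on $Y$ which is an
isomorphism over $Y^o$ is an isomorphism.
\item[(ii)] The bundle $\sQ^*(-j)$ is acyclic for $0 \leq j \leq h$.
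\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $Y^o = \pi(X \setminus E)$ is open, and
$\pi^{-1}(Y \setminus Y^o)$ is a proper closed subset of the
irreducible divisor $E$. So $Y \setminus Y^o$ has codimension at least
$2$, and the determinant has no zeros.

(ii) For $1 \leq j \leq h$ the bundle $\sO_E(jE)$ is acyclic on the
fibers $\BP^h$ of $E \to B$. Hence $R\mu_*\sO_X(jE) = \sO_{\BP W}$ for
$0 \leq j \leq h$. By \eqref{e.L}, for these $j$,
\begin{align*}
H^i(Y,\sO_Y(-j)) &= H^i(X,-jL) = H^i(\BP W, \sO(-2j)), \\
H^i(Y,\sK^*(-j)) &= H^i(X,H-jL) = H^i(\BP W, \sO(1-2j)).
\end{align*}
For $j \geq 1$ all these groups vanish, as $2h < n$. For $j = 0$ the
map $W^* \otimes \sO_Y \to \sK^*$ is an isomorphism on cohomology. Now
use the sequence $0 \to \sQ^* \to W^* \otimes \sO_Y \to \sK^* \to 0$.
\end{proof}

\subsection{Grassmannians}

\begin{proposition}\label{p.Gr}
If $Y \cong \Gr(2,h+2)$ with $h \geq 2$, then
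$(Y,\sQ) \cong (\Gr(2,h+2), \sR \oplus \sR)$.
\end{proposition}

\begin{proof}
Write $Y = \Gr(2,F)$ and $U = \wedge^2F$, and fix $[x] \in B$. The
$h$-dimensional linear space $\Pi_x \subset Y$ is $\BP(v \wedge F)$ for
some $v \in F$, after replacing $F$ by $F^*$ if necessary when $h = 2$.
Choose a splitting $F = \C v \oplus F'$ and write
$$\sigma(w) = \rho(w) + v \wedge \theta(w), \qquad
\sigma(x,w) = v \wedge a(w).$$
Here $\rho: W \to \wedge^2F'$ and $\theta: W \to F'$ are quadratic, and
$a: W \to F'$ is linear and surjective.

The Pl\"ucker relation $\sigma \wedge \sigma = 0$ gives
$\rho \wedge \theta = 0$. Replacing $w$ by $w + x$ leaves $\rho$
unchanged and adds $2a$ to $\theta$. So $\rho \wedge a = 0$ as well.
The components of $a$ are $h + 1 \geq 3$ independent linear forms, so
the Koszul complex $(\C[W] \otimes \wedge^\bullet F', a \wedge \cdot)$
is exact at $\wedge^2F'$. Hence $\rho = a \wedge b$ for a linear map
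$b: W \to F'$.

Now $a \wedge b \wedge \theta = 0$. On the open set where
$\rho \neq 0$ we therefore have $\theta = l_1a + l_2b$ with regular
functions $l_1, l_2$, homogeneous of degree $1$. The zero set of $\rho$
is the cone over $B \cup \mu(\pi^{-1}\Pi_x)$, which has codimension
$h \geq 2$. So $l_1$ and $l_2$ extend to linear forms, and
$$\sigma = f_1 \wedge f_2, \quad \text{where } f_1 = a + l_2v
\text{ and } f_2 = b - l_1v \text{ are linear.}$$

Let $f = (f_1,f_2)$, let $u = \sigma(w) \neq 0$, and let
$F_u \subset F$ be the plane $[u]$. A general $z \in \sK_u$ has
$f_1(z) \wedge f_2(z) \in \C^\times u$. So
$f(\sK_u) \subset F_u \oplus F_u$, and by continuity $f$ induces a map
$\sQ \to \sR \oplus \sR$ on all of $Y$. Conversely, if
$f(z) \in F_u \oplus F_u$, then $\sigma(w,z) \in \C u$, and
$z \in \sK_u$ by Lemma \ref{l.fibers}(ii). Thus this map between
bundles of rank $2h$ is an isomorphism over $Y^o$, and Lemma
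\ref{l.common}(i) applies.
\end{proof}

\subsection{Projective spaces}

\begin{proposition}\label{p.P}
If $Y = \BP^{2h}$, then either $h = 1$ and $\sQ \cong \sO(1)^2$, or
$h = 2$ and $\sQ \cong \Omega_Y(2)$.
\end{proposition}

\begin{proof}
First we show that on each $\Pi = \Pi_x$ there is an exact sequence
\begin{equation}\label{e.Pi}
0 \to \sO_\Pi(1)^h \to \sQ|_\Pi \to T_\Pi(-1) \to 0.
\end{equation}
As $\Pi$ is the zero scheme of $s_x$, the differential $ds_x$ embeds
the normal bundle $\sO_\Pi(1)^h$ in $\sQ|_\Pi$ as a subbundle. For
$[u] \in \Pi$ we have $x \in \sK_u$, so by Lemma \ref{l.fibers}
$\sigma(x,\cdot)$ induces a surjection $\sQ_u \to \hat\Pi/\C u$. This
is the second map. The ranks add up, so it remains to see that the
composite is zero. Given an arc $u(s)$ in $\hat Y$ with $u(0) = u$,
choose $w(s) \in \sK_{u(s)}$ with $w(0) = x$. Along the arc $s_x$ is
represented by $x - w(s)$, so its derivative is represented by
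$-w'(0)$. Moreover $\sigma(w(s)) = c(s)u(s)$ with $c(0) = 0$, which
gives $\sigma(x,w'(0)) \in \C u$, as required.

Next we show that $h \leq 2$, by the argument used for Horrocks'
splitting criterion (\cite{OSS}, Chapter I, Section 2.3). Put
$\sG = \sQ^*(-1)$, so that
$$0 \to \Omega_\Pi \to \sG|_\Pi \to \sO_\Pi(-2)^h \to 0.$$
Suppose $h \geq 3$. Then $H^1(\Pi,\sG) \neq 0$, and
$H^2(\Pi,\sG(j)) = 0$ for all $j$. Let $\Pi \subset M \subset M'$ be
linear subspaces of $Y$ with $M$ a hyperplane in $M'$, and assume
$H^2(M,\sG(j)) = 0$ for all $j$. Then the maps
$H^2(M',\sG(j-1)) \to H^2(M',\sG(j))$ are surjective. These groups
vanish for $j \ll 0$, hence for all $j$. It follows that
$H^1(M',\sG) \to H^1(M,\sG)$ is surjective. Going up from $\Pi$ to $Y$,
we get $H^1(Y,\sG) \neq 0$, contrary to Lemma \ref{l.common}(ii).

Finally let $h \leq 2$ and put $\sF = \sQ^*(1)$. By Lemma
\ref{l.common}(ii), $\sF(-i)$ is acyclic for $1 \leq i \leq h+1$. If
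$h = 2$, the group $H^4(Y,\sF(-4))$ is dual to $H^0(Y,\sQ(-2))$. The
latter is zero, because by \eqref{e.Pi} the bundle $\sQ(-2)$ has no
sections on the planes $\Pi_x$, which cover $Y$. So in both cases $\sF$
is $0$-regular in the sense of Castelnuovo--Mumford, hence globally
generated. The Koszul resolution of $\sO_\Pi$ and the same acyclicity
give $H^0(Y,\sF) = H^0(\Pi,\sF)$. From
$$0 \to \Omega_\Pi(2) \to \sF|_\Pi \to \sO_\Pi^h \to 0$$
we find $h^0(\sF) = \binom{h+1}{2} + h$ and $c_1(\sF) = h - 1$. For
$h = 1$, the rank $2$ bundle $\sF$ is generated by two sections, so it
is trivial. For $h = 2$ we get an exact sequence of bundles
$0 \to \sO(-1) \to \sO^5 \to \sF \to 0$ on $\BP^4$. Its five linear
forms have no common zero, so it is the Euler sequence and
$\sF \cong T_Y(-1)$.
\end{proof}

\subsection{Hyperquadrics}

The hyperquadric $\Q^{2h}$ carries two globally generated spinor
bundles. They have rank $2^{h-1}$ and $2^h$ independent sections, and
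an automorphism of $\Q^{2h}$ exchanges them (they are the duals of the
bundles in \cite{Ot}). We need the following characterization, which
goes back to \cite{BEH}. A one-paragraph proof by Clifford algebras is
given in \cite{Be} (Proposition 3 of the arXiv version).

\begin{theorem}\label{t.spinor}
Let $\sE$ be a vector bundle on $\Q^{2h}$ such that $\sE(-i)$ is
acyclic for $1 \leq i \leq 2h$. Then $\sE$ is a direct sum of copies of
these two bundles.
\end{theorem}

\begin{proposition}\label{p.Quadric}
If $Y = \Q^{2h}$ with $h \geq 3$, then $(Y,\sQ) \cong (\Q^8,\sS)$.
\end{proposition}

\begin{proof}
Let $\langle\cdot,\cdot\rangle$ be the symmetric form on $U$ defining
$Y$, so that $T_u\hat Y = u^\perp$. By Proposition \ref{p.bundle}(i),
the form $\langle u, \sigma(z,z')\rangle$ on $W$ descends to $\sQ_u$.
This defines a homomorphism $\sQ(-1) \to \sQ^*$. Let
$u = \sigma(w) \neq 0$. The coefficient of $s^2$ in the identity
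$\langle\sigma(w+sz),\sigma(w+sz)\rangle = 0$ gives
$$\langle u, \sigma(z,z)\rangle =
-2\langle\sigma(w,z),\sigma(w,z)\rangle.$$
By Lemma \ref{l.fibers}(ii), our form on $\sQ_u$ is thus a non-zero
multiple of the non-degenerate form on $u^\perp/\C u$. Lemma
\ref{l.common}(i) gives $\sQ^* \cong \sQ(-1)$.

Lemma \ref{l.common}(ii) now says that $\sQ(-i)$ is acyclic for
$1 \leq i \leq h+1$. The Serre dual of $\sQ(-i)$ is
$\sQ^*(i-2h) \cong \sQ(-(2h+1-i))$. So $\sQ(-i)$ is acyclic for
$1 \leq i \leq 2h$. By Theorem \ref{t.spinor}, $2^{h-1}$ divides the
rank $2h$ of $\sQ$. For $h \geq 3$ this forces $h = 4$, and $\sQ$ is a
single spinor bundle.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t.Q}]
Combine Propositions \ref{p.Gr}, \ref{p.P} and \ref{p.Quadric}, noting
that $(\BP^2, \sO(1)^2) = (\Gr(2,3), \sR \oplus \sR)$.
\end{proof}

\end{document}
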